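\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\DFA}[1]{\mathrm{2DFA}(#1)}
\newcommand{\NFA}[1]{\mathrm{2NFA}(#1)}
\newcommand{\AFA}[1]{\mathrm{2AFA}(#1)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Carry}{\mathrm{Carry}}

\begin{document}

\title{Affine Graphings: Alternation with a Fixed Number of Heads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two-way multihead finite automata capture $\mathsf{L}$, $\mathsf{NL}$ or $\mathsf{P}$ according to whether they are deterministic, nondeterministic or alternating. This paper compares these modes when the number of heads is fixed. We prove that for every $k\geq 2$ alternating $k$-head automata are strictly more powerful than deterministic ones, and that alternating two-head automata are strictly more powerful than nondeterministic ones. Both results are unconditional and hold over a one-letter alphabet. The second reads computations as paths in a \emph{graphing}, and follows from the amenability of the group realising its edges.
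\end{abstract}

\section{Introduction}

One of the oldest questions of complexity theory is whether nondeterminism and alternation add power to a machine whose resources are fixed. For logarithmic space it can be asked without work tapes. Write $\DFA{k}$, $\NFA{k}$ and $\AFA{k}$ for the classes of languages accepted by deterministic, nondeterministic and alternating two-way finite automata with $k$ heads. The unions over all $k$ are $\mathsf{L}$, $\mathsf{NL}$ \cite{hartmanis} and $\mathsf{P}$ \cite{king}. For each $k$ we have
\[ \DFA{k}\subseteq\NFA{k}\subseteq\AFA{k}, \]
and for $k=1$ all three classes consist of the regular languages \cite{lls}. The problem studied here is whether alternation, which King \cite{king} added to this model, makes a difference when $k\geq2$.

Monien proved that additional heads increase the power of two-way automata \cite{monien}. Much less is known about a change of mode. Determinism and nondeterminism have been separated for one-way heads \cite{yaorivest}, under bounds on the number of reversals \cite{bebjak}, and for one head with a counter \cite{chrobak}. For unrestricted two-way heads, the survey \cite{hkm} lists that comparison as open. The recent exponential lower bound for determinising one-head automata \cite{openai} concerns numbers of states, and does not separate language classes. The modes are also known to differ for automata walking on pictures, see \cite{karimoore}, but those arguments use the contents of the picture or its two independent side lengths. We know of no published proof that $\DFA{k}\neq\AFA{k}$ for any $k\geq2$.

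Seiller \cite{seiller} proposed a geometric description of multihead automata. A machine is a \emph{graphing}, i.e.\ a graph whose edges are realised by partial maps of a measure space, and its computations are paths in this graphing. The power of the machine is then governed by the measure-preserving group action from which the maps are taken. He used this description to characterise known classes, and suggested that invariants from ergodic theory could be brought to bear on complexity. We apply this idea to alternation, which \cite{seiller} does not consider. We need a different action: Seiller's groups permute the heads, whereas ours records what happens between two visits to the endmarkers.

\subsection*{Contributions and Outline}

This paper contains two separations. Firstly, $\DFA{k}\subsetneq\AFA{k}$ for every $k\geq2$. The reason is one of dimension. On a unary input of length $n$ the head positions range over a $k$-dimensional cube. A deterministic automaton does useful work only on the $O(n^{k-1})$ points of its boundary, while an alternating one can use almost the whole volume. Secondly, $\NFA{2}\subsetneq\AFA{2}$. Here the dimension count no longer suffices. We show instead that the boundary dynamics of a two-head automaton is modelled by a graphing realised in a solvable group. Such a graphing is hyperfinite, and this allows us to discard all but an arbitrarily small fraction of the boundary configurations. The general plan of combining small separators with diagonalisation goes back to work such as \cite{ppst}.

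Section 2 introduces the automata and the graphings, and proves the separator lemma. Section 3 shows what alternating automata can compute. Section 4 analyses deterministic and nondeterministic automata and derives the separations. The conclusion collects the results and explains what remains open.

\section{Automata and Graphings}

\subsection{Basic Definitions}

All our witnesses are languages over the alphabet $\{\mathtt{a}\}$, so we give the definitions in this case only.

\begin{notation}
We write $[n]=\{0,\dots,n-1\}$. The word $\mathtt{a}^{n-2}$ with its two endmarkers occupies the cells $[n]$. An automaton \emph{accepts $n$} if it accepts this word.
\end{notation}

\begin{definition}[Automata]
An \emph{alternating $k$-head automaton} has a finite set $Q$ of states, each existential, universal or accepting, and an initial state. A transition reads the state and the $k$ scanned symbols, changes the state, and moves each head by $-1$, $0$ or $1$ without leaving the tape. A \emph{configuration} is an element of $Q\times[n]^k$. The \emph{winning} configurations form the least set that contains
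\begin{itemize}
\item every configuration with an accepting state;
\item every existential configuration with a winning successor;
\item every universal configuration all of whose successors are winning.
\end{itemize}
The automaton accepts if the initial configuration, with all heads on cell $0$, is winning. It is \emph{nondeterministic} if it has no universal state. It is \emph{deterministic} if moreover at most one transition applies to each configuration.
\end{definition}

\subsection{Affine Graphings}

Suppose one of two heads rests on an endmarker and the other is on cell $z$. A sweep across the tape typically replaces $z$ by an affine function of $z$ and $n$.

\begin{definition}[The Group]
Let $\G$ be the group, under composition, of the maps
\[ g(z)=\alpha z+\beta n+\gamma \qquad (\alpha,\beta,\gamma\in\Q,\ \alpha\neq0), \]
where $n$ is an indeterminate. Once $n$ is given a value, $g$ is a bijection of $\Q$.
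\end{definition}

The homomorphism $g\mapsto\alpha$ has abelian kernel and abelian image. So $\G$ is a countable solvable group, and hence amenable.

A finite control can compare $z$ with rational multiples of $n$, and it can compute residues of $z$. The following space records both kinds of information.

\begin{definition}[The Space]
Let $\Zh=\varprojlim\mathbb{Z}/m\mathbb{Z}$, and let $\mathbb{A}=\mathbb{R}\times(\Q\otimes\Zh)$ be the locally compact group of rational adeles. We normalise its Haar measure so that $X=[0,1]\times\Zh$ has measure $1$. For each $\nu\in\Zh$, the group $\G$ acts on $\mathbb{A}$ by the homeomorphisms
\[ g\cdot(x,\xi)=(\alpha x+\beta,\ \alpha\xi+\beta\nu+\gamma). \]
The \emph{affine graphing} of a finite set $F\subseteq\G$ has support $X$ and one edge for each $f\in F$, realised by the restriction of $f$ to $X\cap f^{-1}X$.
\end{definition}

A cell $z\in[n]$ corresponds to the point $(z/n,z)$ of $X$, and $\nu$ stands for the residues of $n$.

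\begin{examples}
Moving the first head from $z$ to $0$, while the second advances from $0$ twice as fast, computes $z\mapsto2z$. The corresponding edge maps $[0,\frac12]\times\Zh$ onto $[0,1]\times2\Zh$, and both sets have measure $\frac12$. In general, multiplication by an integer $j\geq1$ stretches lengths by $j$ and maps $\Zh$ onto a subgroup of index $j$. It follows that the action of $\G$ preserves the measure.
\end{examples}

We use one result from ergodic theory.

\begin{theorem}[Ornstein--Weiss \cite{ow}, Connes--Feldman--Weiss \cite{cfw}]\label{cfw}
Let a countable amenable group act by measure-preserving Borel maps on a standard $\sigma$-finite measure space. Outside a null set, the orbit equivalence relation is the union of an increasing sequence of Borel equivalence relations with finite classes.
\end{theorem}

\subsection{Paths and Separators}

Hyperfiniteness is known to pass from a limit graphing to the finite graphs approximating it \cite{schramm}. We need a version in which the separators have a very simple description.

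\begin{definition}
A \emph{pattern of level $m$} is a set $S\subseteq[m]^2$. Its \emph{density} is $|S|/m^2$, and its \emph{trace} on $[n]$ is
\[ S[n]=\{z\in[n] : (\lfloor mz/n\rfloor,\ z\bmod m)\in S\}. \]
\end{definition}

\begin{lemma}[Technical Lemma]\label{technical}
Let $F\subseteq\G$ be finite and let $\varepsilon>0$. There are integers $m,K$ and patterns $S_0,\dots,S_{m-1}$ of level $m$ and density at most $\varepsilon$ with the following property. Put $Z_n=S_{n\bmod m}[n]$. For all large $n$, from any point of $[n]\setminus Z_n$ at most $K$ points can be reached by applying maps of $F$ without leaving $[n]\setminus Z_n$.
\end{lemma}

\begin{proof}
We first fix $\nu\in\Zh$. Let $R_1\subseteq R_2\subseteq\cdots$ be the relations given by Theorem~\ref{cfw}. For $j$ large, the points $p\in X$ such that some $f\cdot p$ with $f\in F$ is not $R_j$-equivalent to $p$ have measure less than $\varepsilon/3$. For $h$ large, the points of $X$ whose $R_j$-class has more than $h$ elements also have measure less than $\varepsilon/3$. Moreover, the fixed points of any $g\neq1$ form a null set. Indeed, if $(\alpha,\beta)\neq(1,0)$ they all share the same real coordinate, and otherwise there are none.

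Remove from $X$ these sets and the null set of Theorem~\ref{cfw}. By inner regularity, what remains contains a compact set $Y$ of measure greater than $1-\varepsilon$.

Call \emph{chain} a sequence $1=g_0,g_1,\dots,g_h$ of distinct elements of $\G$ with $g_{i+1}g_i^{-1}\in F$ for all $i$. For each chain,
\[ \textstyle\bigcap_{i}g_i^{-1}Y=\emptyset, \]
since a point of the intersection would have $h+1$ distinct images in its own $R_j$-class. Let $V_m=[-2/m,2/m]\times m\Zh$. As $m$ runs through the factorials, the compact sets $Y+V_m$ decrease to $Y$. There are finitely many chains, so by compactness we can fix $m$ such that
\begin{equation}\label{empty}
\textstyle\bigcap_{i}g_i^{-1}(Y+V_m)=\emptyset\quad\text{for every chain.}
\end{equation}
Let $S$ be the set of $(a,b)\in[m]^2$ for which the box $[\frac am,\frac{a+1}m)\times(b+m\Zh)$ is disjoint from $Y$. Each box has measure $m^{-2}$, so $S$ has density at most $\varepsilon$.

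Let $D$ be a common denominator of the coefficients $\beta$ occurring in chains. Suppose that $n\equiv\nu$ modulo $mD$, and that $n\geq m|\gamma|$ for all coefficients $\gamma$ occurring in chains. We claim that $[n]\setminus S[n]$ contains no sequence of distinct points $z_0,\dots,z_h$, each obtained from the previous one by a map of $F$. Otherwise $z_i=g_i(z_0)$ for some chain, and
\[ g_i\cdot(z_0/n,z_0)=(z_i/n,z_i)-\bigl(\gamma_i/n,\ \beta_i(n-\nu)\bigr). \]
The point $(z_i/n,z_i)$ lies in a box that meets $Y$, and the last term lies in $[-1/m,1/m]\times m\Zh$. Hence every $g_i\cdot(z_0/n,z_0)$ belongs to $Y+V_m$, contradicting \eqref{empty}. So at most $(|F|+1)^h$ points are reachable from a given point within $[n]\setminus S[n]$.

We now let $\nu$ vary. Finitely many of the resulting cosets $\nu+mD\Zh$ cover the compact group $\Zh$. Take a common multiple of their moduli as the final value of $m$. A pattern can be refined to any multiple of its level without changing its density or its traces. Each residue modulo $m$ therefore receives a pattern of level $m$, and we let $K$ be the largest of the finitely many bounds.
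\end{proof}

\section{Tests, Machines, Networks}

We now turn to the power of alternation. Its main use is that a property of the head positions can be checked in a side branch, where the positions may be destroyed.

\begin{notation}
In this section $\ell$ is a positive integer, $B=2^\ell$ and $n=B^8$. We write $n_\ell$ when the dependence on $\ell$ matters. A cell thus has eight digits in base $B$. A \emph{$B^j$-block} is an interval of $B^j$ cells beginning at a multiple of $B^j$. All statements concern sufficiently large $\ell$. The behaviour of our automata on other tape lengths is irrelevant.
\end{notation}

\subsection{Tests}

\begin{definition}[Tests]
A \emph{predicate} is a family of sets $\Phi_\ell\subseteq[n]^k$. It is \emph{testable} if some alternating $k$-head automaton has states $q^+$ and $q^-$ such that $(q^+,x)$ is winning exactly when $x\in\Phi_\ell$, and $(q^-,x)$ is winning exactly when $x\notin\Phi_\ell$. An \emph{automaton with tests} is one whose transitions may also depend on finitely many testable predicates of the current positions.
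\end{definition}

\begin{lemma}\label{closure}
\begin{enumerate}
\item An automaton with tests can be simulated by an ordinary alternating automaton with the same number of heads.
\item Let $\varphi_1,\dots,\varphi_r$ be functions from $[n]^k$ to a fixed finite set, defined by a well-founded recursion. Suppose that $\varphi_i(x)$ is determined, by a rule independent of $\ell$, from tests at $x$ and from boundedly many values $\varphi_j(x')$, where each $x'$ is reached from $x$ by a halting deterministic automaton with tests. Then each predicate $\varphi_i(x)=v$ is testable.
\item Testable predicates are closed under Boolean operations, permutations of coordinates, and quantification over a coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Before each step, guess the outcomes of the tests. Then branch universally into one check for each guess and one branch that continues the computation. The checks are all winning if and only if the guesses are correct.

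(2) In the state claiming $\varphi_i(x)=v$, guess values for the recursive calls that yield $v$. Then choose a call universally, move to its position, and enter the state claiming the guessed value. By well-founded induction, a claim is winning exactly when it is true. The negation of a claim is the disjunction over the other values.

(3) Boolean operations and permutations are immediate. For $\exists x_1\,\Phi$, let $\varphi(x)$ hold if $\Phi(x)$ holds, or if $x_1>0$ and $\varphi(x_1-1,x_2,\dots,x_k)$ holds. Evaluate $\varphi$ with the first head on cell $n-1$ and apply (2).
\end{proof}

\begin{lemma}\label{basic}
Let $x,y$ be the positions of two heads, and let $\Bit(x,y)$ say that the binary digit of weight $2^y$ in $x$ is $1$. The predicates $\Bit(x,y)$, $y<8\ell$, and $B^j\mid x$ for fixed $j\leq 8$, are testable.
\end{lemma}

\begin{proof}
Let $\Carry(x,y)$ say that the $y$ lowest binary digits of $x$ are all $1$. Then $\Carry(x,0)$ is true, $\Bit(0,y)$ is false, and otherwise
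\begin{align*}
\Carry(x,y)&=\Carry(x,y-1)\wedge\Bit(x,y-1),\\
\Bit(x,y)&=\Bit(x-1,y)\oplus\Carry(x-1,y).
\end{align*}
So $\Bit$ is testable by Lemma~\ref{closure}. Next, $y<8\ell$ is equivalent to $\exists x\,\Bit(x,y)$. To test $y<j\ell$, place the first head on cell $8\ell$. Until it reaches $0$, move it $8$ cells to the left and move the second head $j$ cells to the left. The second head would leave the tape if and only if $y<j\ell$. Finally, $B^j\mid x$ is equivalent to $\forall y\,(y<j\ell\Rightarrow\neg\Bit(x,y))$.
\end{proof}

With these tests, any head can detect the ends of its $B^j$-block while the other heads keep their positions.

\subsection{Turing Machines}

Our Turing machines are deterministic and have a single semi-infinite tape. They halt on cell $0$ and then repeat their last configuration. Entry $(t,i)$ of the \emph{tableau} of a run is the content of cell $i$ at time $t$, together with the state if the head is there. For $t>0$ it is a fixed function of the entries $(t-1,i-1)$, $(t-1,i)$ and $(t-1,i+1)$. Evaluating a tableau by alternation is the method of \cite{cks}. What matters here is how it is laid out on the heads.

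\begin{proposition}\label{volume}
Let $k\geq2$. Let $T$ be a Turing machine that, on input $1^{8\ell}$, halts in fewer than $n^k/B$ steps and uses fewer than $B$ cells. Then some alternating $k$-head automaton accepts $n_\ell$ if and only if $T$ accepts $1^{8\ell}$.
\end{proposition}

\begin{proof}
Let the position $x\in[n]^k$ stand for the entry $(t,i)$ with
\[ i=x_1\bmod B,\qquad t=x_2+nx_3+\dots+n^{k-2}x_k+n^{k-1}\lfloor x_1/B\rfloor. \]
This is a bijection onto $[n^k/B]\times[B]$. The conditions $i=0$, $i=B-1$ and $t=0$ are testable. When $t=0$ we have $i=x_1$, and the entry depends only on whether $x_1=0$ and whether $x_1<8\ell$. One move of the first head changes $i$ by one.

It remains to decrease $t>0$ by one. If some $x_j$ with $j\geq2$ is nonzero, take the least such $j$, move head $j$ one cell to the left, and send heads $2,\dots,j-1$ to cell $n-1$. Otherwise $x_2=0$. In that case move head $1$ left and head $2$ right at equal speed until head $2$ reaches cell $B$, and then send heads $2,\dots,k$ to cell $n-1$.

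By Lemma~\ref{closure} the entries are testable. The automaton moves to $(n-B,n-1,\dots,n-1)$, which stands for cell $0$ of the last row, and tests for the accepting state.
\end{proof}

For the rest of this section $k=2$, and we name the heads $x$ and $y$ after their positions.

\begin{definition}
An algorithm whose input consists of $\ell$ and $O(\ell)$ further bits is \emph{quick} if it runs in time $2^{o(\ell)}$.
\end{definition}

\begin{lemma}\label{oracle}
A quickly decidable predicate $\Phi(x,y)$ that does not depend on $x\bmod B^2$ is testable. The same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
Move $x$ to the beginning of its $B^2$-block. While $B\nmid y$, move $y$ one cell to the left and move $x$ to the next multiple of $B$. This transfers the last digit of $y$ to the digit of weight $B$ in $x$. The resulting positions $x^*,y^*$ are multiples of $B$, and they determine the original value of $\Phi$. Some Turing machine $T$ computes this value in fewer than $B-1$ steps, from an input of $8\ell$ cells whose two tracks hold $x^*$ and $y^*$ in binary.

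For an arbitrary position $(x,y)$, put $t=x\bmod B$ and $i=y\bmod B$. Let $\varphi(x,y)$ be the entry $(t,i)$ of the tableau of $T$ on input $(x-t,y-i)$. For $t>0$ it is determined by values of $\varphi$ at adjacent positions.

For $t=0$ it is determined by the conditions $i=0$, $i<8\ell$, $\Bit(x,i)$ and $\Bit(y-i,i)$. Moving the heads in opposite directions until one of them reaches a multiple of $B$ transfers a last digit from one head to the other. Together with resetting a head to $0$, this gives the two routes
\[ (x,y)\to(x+i,y-i)\to(x+i,0)\to(x,i),\qquad (x,y)\to(0,y)\to(i,y-i). \]
At their ends, Lemma~\ref{basic} tests the four conditions. So the values of $\varphi$ are testable by Lemma~\ref{closure}, and the answer is read from $\varphi(x^*+B-1,y^*)$.
\end{proof}

\subsection{Networks}

Lemma~\ref{oracle} needs two spare digits, whereas the Technical Lemma saves only a constant factor. We must therefore also handle some relations that involve every digit of both heads.

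\begin{lemma}\label{sparse}
Let $R\subseteq[n]^2$. Suppose that for any two $B^3$-blocks $I,J$, the set $R\cap(I\times J)$ has at most $B$ elements and can be listed quickly. Then some nondeterministic automaton with tests, started with $y=b$, can finish with $x=a$ if and only if $(a,b)\in R$.
\end{lemma}

\begin{proof}
Call \emph{index} of a head its digit of weight $B^2$, and number each list from $0$. The automaton performs three steps and fails if a test fails.
\begin{enumerate}
\item Move $x$ anywhere. Let $I,J$ be the $B^3$-blocks of $x,y$, and let $j$ be the index of $x$. Test that the $j$-th pair listed for $I\times J$ exists and has second component $y$.
\item Move $y$ anywhere in $J$. Test that the two heads have the same index.
\item Move $x$ anywhere in $I$. Test that the pair designated by the index of $y$ has first component $x$.
\end{enumerate}
The first two tests ignore $x\bmod B^2$ and the third ignores $y\bmod B^2$, so Lemma~\ref{oracle} applies to them. The blocks $I,J$ do not change after the first move, and the same pair is designated in steps 1 and 3. The possible final positions are therefore exactly the $a$ with $(a,b)\in R$.
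\end{proof}

\begin{definition}[Networks]
A \emph{network} is a sequence of directed graphs $N_\ell$. The vertices of $N_\ell$ are \emph{ports}, numbered by $[B^8]$, and \emph{hubs}, numbered by $[B^6]$. We require two quick algorithms:
\begin{itemize}
\item one decides adjacency;
\item the other computes from $\ell$ a list of maps $z\mapsto\alpha z+\beta$, with $\alpha,\beta\in\Q$ and $0<|\alpha|\leq B$, such that every edge $z\to z'$ between two ports satisfies $z'=\alpha z+\beta$ for a listed map.
\end{itemize}
The graph $N_\ell$ is \emph{live} if it has a path from hub $0$ to hub $1$.
\end{definition}

\begin{proposition}\label{network}
For every network, some alternating two-head automaton accepts $n_\ell$ if and only if $N_\ell$ is live.
\end{proposition}

\begin{proof}
We describe a nondeterministic automaton with tests that guesses a path. Head $y$ holds the current vertex, which is either the port $y$ or the hub $\lfloor y/B^2\rfloor$. The state records which. It suffices to put the next vertex on head $x$, as the heads can then exchange roles. For an edge with a hub at one end, move $x$ anywhere and test adjacency by Lemma~\ref{oracle}.

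For edges between ports, let $\sigma$ be the involution of $[n]$ that exchanges the four upper digits with the four lower ones. Put
\[ R_1=\{(\sigma(z'),z): z\to z'\text{ is an edge between ports}\},\qquad R_2=\{(\sigma(z),z):z\in[n]\}. \]
Following $R_1$ and then $R_2$ leads from $z$ to $\sigma(z')$ and then to $z'$. So it is enough to check that both relations satisfy the hypothesis of Lemma~\ref{sparse}.

Fix $B^3$-blocks $I,J$ and one listed map. The condition $\sigma(z')\in I$ fixes $z'\bmod B^4$. The condition $z\in J$ confines $z'=\alpha z+\beta$ to an interval of length $|\alpha|(B^3-1)<B^4$. Hence there is at most one candidate for $z'$, and then for $z$. It can be computed and checked quickly. Since the list contains $2^{o(\ell)}\leq B$ maps, the hypothesis holds for $R_1$. The same argument with the identity map applies to $R_2$.
\end{proof}

\section{Separating the Classes}

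\subsection{Deterministic Automata as Machines}

On unary inputs, a deterministic automaton moves periodically until a head meets an endmarker. This is a familiar fact, and it underlies the replacement of $k$ heads by one head and $k-1$ counters in \cite{petersen}. We use it to save time.

\begin{lemma}\label{surface}
Fix $k$. Given a deterministic $k$-head automaton $\A$ with $q$ states and an integer $n$, a Turing machine can decide whether $\A$ accepts $n$ in time $n^{k-1}(q\log n)^{O(1)}$ and space $(q\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Call a configuration \emph{outer} if some head is on an endmarker. There are at most $2kqn^{k-1}$ of them, and a run that visits more than this number without accepting is in a loop. It is thus enough to pass from an outer configuration to the next one in time $(q\log n)^{O(1)}$, keeping the positions and a counter in binary.

Simulate $q+1$ steps. If the run has neither stopped nor met an outer configuration, then a state has been repeated while all heads read $\mathtt{a}$. From then until the next outer configuration, the states are periodic with some period $r\leq q$. After $jr+i$ further steps, with $i<r$, the position is $u_i+jv$ for vectors $u_i,v$ that we have just computed. For each $i$, each head and each endmarker, solve the resulting linear equation in the integer $j\geq0$. The earliest solution gives the next outer configuration. If there is no solution, the run never accepts.
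\end{proof}

\begin{theorem}\label{det}
For every $k\geq2$, some unary language belongs to $\AFA{k}$ but not to $\DFA{k}$.
\end{theorem}

\begin{proof}
Consider the following Turing machine $T$. On input $1^{8\ell}$, it writes $\ell=2^j(2i+1)$ and reads the binary expansion of $j$ as the transition table of a deterministic $k$-head automaton $\A_j$. It rejects if the table is malformed. Otherwise it accepts if and only if $\A_j$ does not accept $n_\ell$.

By Lemma~\ref{surface}, $T$ runs in time $n_\ell^{k-1}\ell^{O(1)}$ and space $\ell^{O(1)}$. As $n_\ell^k/B=n_\ell^{k-1}2^{7\ell}$, Proposition~\ref{volume} applies. The resulting alternating automaton disagrees with each $\A_j$ on $n_\ell$ for all large $\ell$ of the form $2^j(2i+1)$.
\end{proof}

\subsection{Nondeterministic Automata as Graphings}

Fix a nondeterministic two-head automaton $\A$ with state set $Q$. We may assume that it has a single accepting state, which is not initial and is entered only with both heads on cell $0$. In this subsection $n$ is no longer tied to $\ell$, and ``bounded'' means bounded in terms of $\A$ alone.

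The transitions available when both heads read $\mathtt{a}$ form a finite directed graph on $Q$, with edges labelled by vectors in $\mathbb{Z}^2$. A \emph{loop at $q$} is a closed walk at $q$ in this graph. The \emph{displacement} $d(w)$ of a walk $w$ is the sum of its labels. The next lemma is close in spirit to the analysis of two-dimensional vector addition systems in \cite{lerouxsutre}.

\begin{lemma}\label{straight}
There is an integer $c$ with the following property. If some loop at $q$ has displacement $v$, then some loop at $q$ has displacement $v$ and stays within distance $c$ of the segment from $0$ to $v$.
\end{lemma}

\begin{proof}
Mark the first visit of the loop to each state, and erase simple cycles from the stretches between marks. This leaves a loop $w$ of bounded length through the same states. Any simple cycle on these states can be inserted into $w$ any number of times. If $d_1,\dots,d_s$ are the displacements of these cycles, then
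\[ \textstyle v=d(w)+\sum_i t_id_i\quad\text{for some } t\in\mathbb{N}^s. \]
Choose $t$ with least sum, and lexicographically least subject to that.

Every linearly dependent subfamily of the $d_i$ satisfies a nonzero integer relation $\lambda$ whose coefficients are bounded by a constant $c_0$. If all members of the subfamily had $t_i\geq c_0$, then both $t+\lambda$ and $t-\lambda$ would represent $v$, and one of them would contradict the choice of $t$. So the $d_i$ with $t_i\geq c_0$ are linearly independent, and there are at most two of them. Insert all the other cycles into $w$, which remains of bounded length.

A bounded walk with one cycle iterated stays within bounded distance of the segment joining its ends. We are therefore done unless, after renumbering,
\[ v=d(w)+ad_1+bd_2 \]
with $d_1,d_2$ independent and $a\geq b$. Let $D=|\det(d_1,d_2)|$. Then $Dd(w)=a_0d_1+b_0d_2$ for bounded integers $a_0,b_0$. Put $e=\max(1,a_0,b_0)$. If $b<e$ we are done for the same reason as before. Otherwise put $r=\lfloor b/e\rfloor$, and for $1\leq j\leq r$ let
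\[ a_j=\lfloor ja/r\rfloor-\lfloor(j-1)a/r\rfloor,\qquad b_j=\lfloor jb/r\rfloor-\lfloor(j-1)b/r\rfloor. \]
Then $a_j\geq e$ and $e\leq b_j\leq2e$.

Let $w_j$ be the loop $w^D$ with $a_j-a_0$ copies of the first cycle and $b_j-b_0$ copies of the second inserted. Its displacement is $a_jd_1+b_jd_2$, so the loop $w_1\cdots w_rw$ has displacement $v$. In this loop, $w_j$ ends within bounded distance of $(j/r)v$. Each $w_j$ is a bounded walk with one cycle iterated, and the lemma follows.
\end{proof}

We recall two standard facts. The Parikh image of a regular language is semilinear \cite{parikh}, and hence definable in Presburger arithmetic. Every Presburger-definable set is a finite union of sets defined by conjunctions of linear inequalities and congruences, see \cite{ginsburg}.

\begin{proposition}\label{normal}
There are a finite set $P$ of \emph{sorts} containing elements $p_0,p_1$, a finite set $F\subseteq\G$, an integer $C$, and for each large square $n=\Delta^2$ a directed graph $\Gamma_n$ on $P\times[n]$, such that:
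\begin{enumerate}
\item $\A$ accepts $n$ if and only if $\Gamma_n$ has a path from $(p_0,0)$ to $(p_1,0)$;
\item adjacency in $\Gamma_n$ is decidable in time polynomial in $\log n$;
\item every edge is \emph{affine} or ends in a \emph{special} vertex.
\end{enumerate}
Here an edge $(p,z)\to(p',z')$ is affine if $z'=f(z)$ for some $f\in F$. A vertex $(p,z)$ is special if $z\bmod\Delta<C$, or if $|z-jn/C|\leq C\Delta$ for some integer $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: a definable graph.} Call a configuration \emph{deep} if both heads are at distance more than $c$ from both endmarkers, and \emph{shallow} otherwise. A \emph{jump} goes from a deep configuration $(q,u)$ to a deep configuration $(q,u')$ such that $u'-u$ is the displacement of a loop at $q$. The deep positions form a square, which is convex. So by Lemma~\ref{straight} every jump is realised by a run of $\A$ that meets no endmarker.

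Conversely, consider a run between shallow configurations whose intermediate configurations are all deep. From its first deep configuration, jump to the last deep one with the same state. Then take one step of the run, and repeat. Each state is used for at most one jump, so we reach the end after at most $2|Q|+1$ steps and jumps.

Name a shallow configuration by a pair $(p,z)$. The sort $p$ records the state, a head that is close to an endmarker, that endmarker, and their distance. The integer $z$ is the position of the other head. Some configurations have two names, which is harmless. Join two names by an edge when at most $2|Q|+1$ steps and jumps lead from the first configuration to the second. This graph satisfies (1), where $(p_0,0)$ and $(p_1,0)$ name the initial and accepting configurations. By Parikh's theorem, its edge relation between any two sorts is Presburger-definable in $(n,z,z')$.

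\emph{Step 2: pieces.} Write each of these relations as a finite union of sets defined by linear inequalities and congruences. After splitting by residues, we may assume that the congruences just fix $n,z,z'$ modulo an integer $M$. For given $(n,z)$, the admissible $z'$ in one such set then form a finite, possibly empty, progression
\[ f,\ f+M,\ \dots,\ g. \]
Split further according to which lower bound and which upper bound on $z'$ is the strongest, and according to the residues of $n,z$ modulo a suitable multiple of $M$. We obtain finitely many \emph{pieces}, on each of which $f$ and $g$ are affine forms in $(n,z)$ with rational coefficients.

Observe that edges given by a single affine form satisfy (3). If the coefficient of $z$ is nonzero, we put the form into $F$. Otherwise the target is $\beta n+\gamma$, which is special once $C$ is a large multiple of the denominator of $\beta$. In particular, a piece for which the form $g-f$ is constant needs no change.

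\emph{Step 3: the other pieces.} Take a piece from sort $p$ to sort $p'$ with $g-f$ nonconstant. Cut $[n]$ into consecutive \emph{windows} of length $\Delta$. Add two new sorts $\uparrow$ and $\downarrow$ for this piece, with the affine edges
\[ (\uparrow,w)\to(p',w),\quad(\downarrow,w)\to(p',w),\quad(\uparrow,w)\to(\uparrow,w+M),\quad(\downarrow,w)\to(\downarrow,w-M). \]
The last two kinds are present only when they stay within one window. Now consider a $z$ whose progression is nonempty.

Suppose that $f$ and $g$ lie in different windows. Replace the edges of the piece that leave $(p,z)$ by edges to
\begin{itemize}
\item $(\uparrow,f)$ and $(\downarrow,g)$;
\item $(\uparrow,w)$, whenever $w$ is the first term of the progression in a window strictly between those of $f$ and $g$.
\end{itemize}
Through the new sorts these edges lead to exactly the old targets. The first two satisfy (3) by the observation above. The others end in special vertices if $C\geq M$, since $w\bmod\Delta<M$.

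Suppose that $f$ and $g$ lie in the same window. Then we keep the edges. Write $g-f=\alpha z+\beta n+\gamma$, a number which now lies in $[0,\Delta)$. If $\alpha=0$ then $\beta\neq0$, and this is impossible for large $n$. So $z=-\beta n/\alpha+O(\Delta)$. Every target is therefore $\theta n+O(\Delta)$, for a rational $\theta$ depending only on the piece. These targets are special for a suitable $C$.

The replacements preserve reachability between the original vertices, so (1) still holds. Adjacency is given by fixed linear inequalities, congruences and divisions by $\Delta$, which proves (2).
\end{proof}

\subsection{Graphings as Networks}

We can now fit the computation of $\A$ on a tape of size $n_{\ell+1}$ into a network on the shorter tape of size $n_\ell$, whatever the number of states of $\A$.

\begin{proposition}\label{compress}
For every nondeterministic two-head automaton $\A$, there is a network whose two algorithms run in time polynomial in $\ell$, and such that for all large $\ell$ the graph $N_\ell$ is live if and only if $\A$ accepts $n_{\ell+1}$.
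\end{proposition}

\begin{proof}
Let $B=2^\ell$ and $n=n_{\ell+1}=256B^8$, so that $\Delta=16B^4$. Take $P,F,C$ and $\Gamma_n$ from Proposition~\ref{normal}. Apply the Technical Lemma to $F$ with $\varepsilon=1/(512|P|)$, obtaining $m$, $K$ and $Z_n$. The finite data involved are built into the algorithms. We do not need to compute them from $\A$.

\emph{Ports.} The set $P\times Z_n$ is a disjoint union of at most $\varepsilon m^2|P|$ progressions of difference $m$, one for each sort and each element of the pattern. Each has at most $n/m^2+1$ terms, so for large $n$
\[ |P\times Z_n|\leq2\varepsilon|P|n=B^8. \]
Number its elements progression by progression, in increasing order within each, and use these numbers as ports. On each progression the numbering is affine with slope $1/m$.

\emph{Hubs.} The special vertices have the form $(p,i\Delta+r)$ with $i<\Delta$ and $0\leq r<C$, or $(p,\lfloor jn/C\rfloor+r)$ with $0\leq j\leq C$ and $|r|\leq C\Delta+1$. This gives $O(B^4)$ descriptions. We number them as hubs, letting hubs $0$ and $1$ name $(p_0,0)$ and $(p_1,0)$. Unused ports and hubs are isolated. The vertex named by a port or a hub is computable in polynomial time.

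\emph{Edges.} Put an edge from $u$ to $v$ when the vertices they name are joined in $\Gamma_n$ by a path of length at most $|P|K+1$ whose edges are all affine. If $v$ is a hub, we allow the last edge to be arbitrary. Only boundedly many affine paths of this length leave a given vertex, so adjacency is decidable in polynomial time.

An edge between ports is described by a product of boundedly many maps of $F$, composed with the numberings of two progressions. There are boundedly many such composites, and their slopes are nonzero and independent of $\ell$. They form the required list.

\emph{Correctness.} A path in $N_\ell$ expands to a path in $\Gamma_n$. Conversely, take a simple path in $\Gamma_n$ from $(p_0,0)$ to $(p_1,0)$. Cut it at every special vertex, which we name by a hub, and at every other vertex of $P\times Z_n$, which we name by a port. In each segment, every edge is affine except possibly a last edge ending at a hub. The second coordinates of the interior vertices therefore follow maps of $F$ within $[n]\setminus Z_n$. By the Technical Lemma they take at most $K$ values. The path is simple, so the segment has at most $|P|K$ interior vertices, and it gives an edge of $N_\ell$.
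\end{proof}

Proposition~\ref{network} lets an alternating automaton accept when a path exists, but not when there is none. We therefore use the delayed diagonalisation of \v{Z}\'ak \cite{zak}.

\begin{theorem}\label{nondet}
There is a unary language in $\AFA{2}$ such that neither it nor its complement belongs to $\NFA{2}$.
\end{theorem}

\begin{proof}
Let $\pi_0,\pi_1,\dots$ be a standard enumeration of all pairs of programs, in which each pair occurs infinitely often. A pair $\pi$ defines a graph $N_\ell(\pi)$ as follows. Read it as an adjacency program and a listing program, and stop each call after $2^{\sqrt\ell}$ steps of a universal machine. Discard the entries of the list that are not maps $z\mapsto\alpha z+\beta$ with $0<|\alpha|\leq 2^\ell$. Keep an edge if the adjacency program accepts it in time and, in the case of two ports, if it lies on one of the remaining maps.

Put $s_0=2$ and $s_{j+1}=s_j^2+1$. We define a single sequence of graphs.
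\begin{itemize}
\item For $s_j\leq\ell<s_j^2$, let $N_\ell=N_\ell(\pi_j)$.
\item For $\ell=s_j^2$, let $N_\ell$ have no edge if $N_{s_j}$ is live, and otherwise just one edge, from hub $0$ to hub $1$.
\end{itemize}
In the second case, an exhaustive search of $N_{s_j}$ takes time $2^{O(\sqrt\ell)}$. So this sequence is a network. Let $\mathcal{U}$ be the automaton given by Proposition~\ref{network}, and let $\chi(\ell)\in\{0,1\}$ record whether $\mathcal{U}$ accepts $n_\ell$. For all large $j$ we have
\begin{equation}\label{flip}
\chi(s_j)\neq\chi(s_j^2).
\end{equation}

Suppose a nondeterministic two-head automaton $\A$ accepts the language of $\mathcal{U}$ or its complement. Let $\pi$ be the pair of algorithms given for $\A$ by Proposition~\ref{compress}, and take a large $j$ with $\pi_j=\pi$. These algorithms run in polynomial time, so the time limit does not affect them. Hence, for $s_j\leq\ell<s_j^2$, we have $\chi(\ell)=1$ if and only if $\A$ accepts $n_{\ell+1}$.

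Throughout this range, then, either $\chi(\ell+1)=\chi(\ell)$ always holds or $\chi(\ell+1)=1-\chi(\ell)$ always holds. Since $s_j^2-s_j$ is even, both cases contradict \eqref{flip}.
\end{proof}

\section{Conclusion}

Theorems~\ref{det} and~\ref{nondet} give the two separations described in the introduction.

\begin{theorem}
For every $k\geq2$ we have $\DFA{k}\subsetneq\AFA{k}$. Moreover $\NFA{2}\subsetneq\AFA{2}$. These inclusions are strict already for unary languages.
\end{theorem}

This settles the comparison of alternation with determinism for every number of heads. The comparison with nondeterminism is settled here for two heads only, and we leave it open for $k\geq3$. Nothing follows for $\mathsf{L}$, $\mathsf{NL}$ and $\mathsf{P}$ themselves, because a simulation between these classes may add heads.

\subsection{The Logical View}

A state of an automaton can be read as a $k$-ary predicate on $[n]$. The winning configurations then form the least model of finitely many Horn clauses, which relate each position to its neighbours. Nondeterministic automata correspond to clauses with at most one recursive premise. Theorem~\ref{nondet} says that, for binary predicates, this restriction loses expressive power even on structures that carry no information but their size.

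\subsection{The Geometric View}

The two proofs use different features of the cube $[n]^k$. Theorem~\ref{det} uses only that its boundary has smaller dimension. Theorem~\ref{nondet} uses the group acting on that boundary: amenability gives hyperfiniteness, and hyperfiniteness gives a saving by any constant factor. A property of a measure-preserving action thus yields a separation, which is the kind of application hoped for in \cite{seiller}.

The same reading shows where the method stops. With three heads, an automaton can perform the shears $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,x+y)$ modulo $n$, as well as unit translations. These maps generate expander graphs \cite{gabbergalil}, so the analogue of the Technical Lemma is false. Separating $\NFA{3}$ from $\AFA{3}$ will therefore require a different argument.

\end{document}
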